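\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\V}{\mathcal V}
\newcommand{\Fp}{\mathbb F_p}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Finite Groups: Unification Types via Small Projective Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the unification type of every variety generated by a finite group. The question is whether each system of equations has a most general solution in the free groups of the variety and, if not, how badly this fails. Albert and Lawrence treated nilpotent groups in 1994. We show that for an arbitrary finite group the type is either unitary or nullary. It is unitary precisely when the Sylow subgroups are abelian and certain sections of the group satisfy an explicit condition on exponents. In the soluble case this says that the variety can be generated by a finite group with homocyclic Sylow subgroups. The main step is to replace free groups of arbitrary rank by projective subgroups of bounded order.
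\end{abstract}

\section{Introduction}\label{sec:intro}

Our subject is the solution of equations in varieties generated by a finite group. Let $G$ be such a group and let $\V=\var(G)$. To solve a system of equations in $\V$ is to substitute words for the unknowns so that every equation becomes a law of~$G$. Such a substitution is called a \emph{unifier}. Ideally there is a most general unifier, from which all others are obtained by further substitution. For example, in the variety generated by the symmetric group $S_3$, the equation $x^3=1$ has the most general unifier $x=z^2$.

Unification theory classifies varieties by how close they come to this ideal. The possible types, from best to worst, are unitary, finitary, infinitary and nullary. The type governs the use of an equational theory in automated deduction \cite{BS01}. It also bears on admissibility: a quasi-identity whose premises have a most general unifier holds in all free algebras exactly when that unifier satisfies its conclusion. Local finiteness does not by itself restrict the type. In particular, Willard has found a locally finite variety of infinitary type (see \cite{CM15}).

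For groups, the abelian case is a matter of linear algebra and the type is unitary \cite{LBB84}. The closest earlier work is that of Albert and Lawrence \cite{AL94}. They proved that a system of equations over the free nilpotent groups of a given class either has a most general solution or is such that every solution has a proper generalisation. As far as we know, no classification has been available for the varieties generated by finite groups that are not nilpotent.

One obstacle is that a unifier may involve any number of new variables. Each finitely generated free group of $\V$ is finite, but the type depends on all of them at once. Ghilardi \cite{Ghi97} observed that finitely generated projective algebras may be used in place of free ones. This suggests asking whether a subgroup of a free group of $\V$ always lies in a projective subgroup whose order is bounded independently of the rank. When the Sylow subgroups of $G$ are abelian we can describe the projective groups explicitly, and the answer to this question turns out to decide the type.

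We shall prove that $\var(G)$ is unitary if $G$ has abelian Sylow subgroups and is \emph{balanced}, in the sense of Definition~\ref{df:balanced}, and that it is nullary in every other case. The first condition is familiar, since it characterises the finite groups generating a variety of residually finite groups \cite{Ols69}. It is not sufficient. The groups $S_3$ and $C_9$ each generate a unitary variety, but in $\var(S_3\times C_9)$ every solution of $x^3=1$ has a proper generalisation. On the other hand solubility is not necessary: $A_5$ generates a unitary variety.

Section~\ref{sec:prelim} fixes terminology and records the facts about finite groups that we use. Section~\ref{sec:nonab} deals with groups having a non-abelian Sylow subgroup. The argument there is in the spirit of \cite{AL94}, and its conclusion may well have been known to the authors of that paper. Our main contribution concerns abelian Sylow subgroups. Section~\ref{sec:proj} describes the projective groups, and Sections~\ref{sec:unbal} and~\ref{sec:bal} treat the unbalanced and balanced cases. Section~\ref{sec:sumup} states the classification as Theorem~\ref{thm:main} and applies it to soluble groups and to simple groups.

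\section{Varieties of groups and unification: preliminaries}\label{sec:prelim}

We refer to \cite{Neu67} for varieties of groups and to \cite{Gor80} for finite groups. All individual groups below are finite. Throughout, $G$ is a fixed group, $\V=\var(G)$, and $F_n$ is the free group of $\V$ on $z_1,\dots,z_n$. The group $F_n$ embeds in the direct power $G^{G^n}$. Consequently an $n$-generated group in $\V$ has order at most $|G|^{|G|^n}$, and every subgroup of $F_n$ is a subdirect product of subgroups of~$G$. It follows that chief factors of groups in $\V$ have order at most $|G|$.

A \emph{section} of a group is a quotient of a subgroup. We write $d(H)$ for the least number of generators of $H$, and $\Phi(H)$ for its Frattini subgroup. A $p$-group is \emph{homocyclic} if it is a direct power of a cyclic group. A group is \emph{semisimple} if it is a direct product of non-abelian simple groups.

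A finite system of group equations, without constants, presents a finite group $A$ in $\V$, and every finite $A\in\V$ arises in this way. We therefore refer to $A$ itself as a \emph{unification problem}. Its \emph{unifiers} are the homomorphisms $\sigma\colon A\to F_n$, with $n$ arbitrary. A unifier $\tau$ is an \emph{instance} of $\sigma$, and $\sigma$ is \emph{more general} than $\tau$, if $\tau=\lambda\sigma$ for some homomorphism~$\lambda$. Two unifiers are \emph{equivalent} if each is an instance of the other. A unifier is \emph{maximal} if every more general unifier is equivalent to it.

The problem $A$ is \emph{nullary} if some unifier is not an instance of a maximal one. Otherwise it is \emph{unitary}, \emph{finitary} or \emph{infinitary} according as the maximal unifiers form one, finitely many (more than one) or infinitely many equivalence classes. The type of $\V$ is the worst type of its problems.

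A finite group in $\V$ is \emph{projective} if it is a retract of some $F_n$. A homomorphism from $A$ to a projective group $B$ is equivalent to its composite with a split embedding $B\to F_n$. So, following \cite{Ghi97}, we may count all homomorphisms from $A$ to finite projective groups as unifiers without altering the type.

Besides the Schur--Zassenhaus theorem, we use three standard facts.

\begin{itemize}
\item[(G)] \emph{Gasch\"utz's lemma} \cite{Gas55}. If $K\to \overline K$ is an epimorphism and $m\geq d(K)$, then every generating $m$-tuple of $\overline K$ lifts to a generating $m$-tuple of $K$. Thus, for $K\in\V$, each epimorphism $F_m\to\overline K$ lifts to an epimorphism $F_m\to K$.

\item[(T)] \emph{Transfer} \cite[Chapter 7]{Gor80}. If $S$ is an abelian Sylow subgroup of $H$, then
\[
S=(S\cap H')\times\bigl(S\cap Z(N_H(S))\bigr).
\]

\item[(C)] \emph{Coprime action} (see \cite[Section 5.2]{Gor80} and \cite{Har77}). Let $K$ be a $p'$-group. For each irreducible $\Fp K$-module $M$ and each $b\geq1$ there is a unique homocyclic $K$-module $M_b$ of exponent $p^b$ with $M_b/pM_b\cong M$. Its only submodules are the $p^iM_b$, its composition factors are all isomorphic to $M$, and $C_K(M_b)=C_K(M)$. It is projective and injective among $K$-modules of exponent dividing $p^b$. Every finite $K$-module of $p$-power order is a direct sum of modules of the form $M_b$.
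\end{itemize}

The assertions in (C) reflect the fact that the group ring of $K$ over the $p$-adic integers is a product of matrix rings over unramified extensions of the $p$-adic integers.

By a \emph{coprime module} for a group $H$ we mean a finite abelian $p$-group $Q$ on which $H$ acts through a $p'$-quotient. By (C), $Q$ is the direct sum of its components $Q[M]$, where $Q[M]$ is the largest submodule whose composition factors are all isomorphic to~$M$. The functor $Q\mapsto Q[M]$ is exact. We say that $M$ \emph{occurs} in $Q$ if $Q[M]\neq0$.

\section{Unification type: non-abelian Sylow case}\label{sec:nonab}

A solution of a suitable commutator equation can be multiplied by arbitrarily many commutators in new variables. Counting shows that no single word produces all the resulting solutions.

\begin{prop}[non-abelian Sylow subgroups]\label{prop:nonab}
If $G$ has a non-abelian Sylow subgroup, then $\V$ is nullary.
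\end{prop}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$ of class $c\geq2$ and exponent $p^a$. Let $\V_p$ be the subvariety of $\V$ defined by $x^{p^a}=1$. Every $p$-group in $\V$ is a section of a power of $P$, so it lies in $\V_p$ and has class at most~$c$. The free group $E_n$ of rank $n$ in $\V_p$ is the largest $p$-quotient of $F_n$. A Sylow $p$-subgroup of $F_n$ belongs to $\V_p$ and maps onto $E_n$. Hence $F_n\to E_n$ splits, and $E_n$ is projective in $\V$.

Let $A$ be the group presented in $\V_p$ by generators $y_1,\dots,y_{c-1},x$ and the relation
\[
[y_1,\dots,y_{c-1},x]=1.
\]
Let $\sigma_0\colon A\to E_{c-1}$ send the $y_i$ to the free generators and $x$ to~$1$. Suppose, for a contradiction, that $\sigma_0=\lambda\sigma$ for a maximal unifier $\sigma\colon A\to F_n$. Let $w$ be the image of $\sigma(x)$ in $E_n$.

\medskip
\noindent\textbf{Claim 1:} $w\in\Phi(E_n)$.

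The map $\lambda$ factors through $E_n$. It kills $w$ and sends the $\sigma(y_i)$ to a basis. So if $w\notin\Phi(E_n)$, then $w$ and the images of the $\sigma(y_i)$ are independent modulo $\Phi(E_n)$. They then extend to a generating $n$-tuple, which is a free basis because $E_n$ is finite. The defining relation of $A$ would be a law of $\V_p$, although $P$ has class~$c$. This proves the claim.

We may therefore regard $w$ as a word in $n$ variables whose exponent sums are all divisible by~$p$.

\medskip
\noindent\textbf{Claim 2:} If $R$ is a $p$-group in $\V$, then every element of $R'$ is a value of $w$ in $R$.

Put $m=n+d(R)$ and regard $F_n$ as a subgroup of $F_m$. Let $\pi\colon F_m\to F_n$ be the retraction killing the new generators, and let $\kappa\colon F_m\to R$ be an epimorphism killing $F_n$. Choose a Sylow $p$-subgroup $S$ of $F_m$ containing $\sigma(A)$. Then $T=S\cap\ker\pi$ is a Sylow $p$-subgroup of $\ker\pi$. Since $\kappa(\ker\pi)=R$, we have $\kappa(T)=R$ and $\kappa(T')=R'$.

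Let $t\in T'$. Since $S\in\V_p$ has class at most $c$, the assignment
\[
y_i\mapsto\sigma(y_i),\qquad x\mapsto\sigma(x)t
\]
defines a unifier $\sigma_t\colon A\to F_m$. We have $\pi\sigma_t=\sigma$, so maximality gives $\sigma_t=\mu\sigma$ for some $\mu\colon F_n\to F_m$. Then $\kappa(t)=\kappa\sigma_t(x)=\kappa\mu\sigma(x)$ is a value of $w$ in $R$. This proves the claim.

\medskip
Choose a quotient $P_0$ of $P$ with $|P_0'|=p$, and let $R$ be free in $\var(P_0)$ on $r_1,\dots,r_k$. Then $R'$ is central and elementary abelian. The commutators $[r_i,r_j]$ with $i<j$ are independent, as one sees by killing all but two generators. Hence $|R'|=p^{k(k-1)/2}$. By Claim~1, a value of $w$ in $R$ depends only on the arguments modulo $R'$. So $w$ has at most $p^{akn}$ values in $R$. For large $k$ this contradicts Claim~2.
\end{proof}

\section{Heights and projective groups}\label{sec:proj}

From here to the end of Section~\ref{sec:bal} we assume that the Sylow subgroups of $G$ are abelian. The same then holds for every group in~$\V$.

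For $H\in\V$ and a prime $p$, let $O=O^{p'}(H)$ be the subgroup generated by the $p$-elements of $H$, and put
\[
Q_p(H)=O/O'.
\]
This is a coprime $H$-module. By the Schur--Zassenhaus theorem,
\begin{equation}\label{eq:split}
H/O'=Q_p(H)\rtimes L,\qquad\text{where } L\cong H/O \text{ is a $p'$-group.}
\end{equation}
A homomorphism $H\to H_1$ induces an $H$-equivariant map $Q_p(H)\to Q_p(H_1)$. If $H$ is abelian then $Q_p(H)$ is its Sylow $p$-subgroup, and if $H$ is semisimple then $Q_p(H)=0$.

\begin{lem}[exactness]\label{lem:exact}
Let $H\in\V$.
\begin{enumerate}
\item[\rm(i)] If $S$ is a Sylow $p$-subgroup of $H$, then the natural map $S\to Q_p(H)$ is a split epimorphism of abelian groups.
\item[\rm(ii)] If $N$ is normal in $H$, then $0\to Q_p(N)\to Q_p(H)\to Q_p(H/N)\to0$ is an exact sequence of $H$-modules.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is (T), applied to $O=O^{p'}(H)$.

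For (ii), note that $O^{p'}(H/N)=ON/N$. So $Q_p(H)\to Q_p(H/N)$ is onto, with kernel $(O\cap N)O'/O'$. This kernel is a $p$-group, so it is the image of a Sylow $p$-subgroup of $N$. It is therefore the image of $Q_p(N)$.

Injectivity on the left will follow by comparing orders, once we know that $|Q_p(H)|=p^k$, where $k$ is the number of composition factors of $H$ of order~$p$. We prove this by induction on $|H|$, taking $N$ to be minimal normal. If $N$ is not a $p$-group, then $Q_p(N)=0$ and $N$ has no composition factor of order~$p$. If $N$ is a $p$-group, then it lies in every Sylow $p$-subgroup, and so is central in $O$. By (T), $N\cap O'=1$, so the kernel found above is isomorphic to~$N$.
\end{proof}

The next lemma belongs to the known theory of critical groups with abelian Sylow subgroups (compare \cite{Cos69,Ols69}). We include a proof of the form we need.

\begin{lem}[sections]\label{lem:sections}
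Let $M$ be a faithful irreducible $\Fp K$-module, where $K$ is a $p'$-group.
\begin{enumerate}
\item[\rm(i)] Let $H\in\V$ act on $M$ through an epimorphism $\varphi\colon H\to K$. Every epimorphism of $H$-modules $Q_p(H)\to M_b$ is induced by an epimorphism $H\to M_b\rtimes K$ lifting $\varphi$. Such an epimorphism exists if $Q_p(H)[M]$ has exponent at least $p^b$.
\item[\rm(ii)] $M_b\rtimes K$ belongs to $\V$ if and only if it is a section of $G$. If $G$ is given as a direct product, it is then a section of one of the factors.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), observe that $\varphi$ factors through the group $L$ in \eqref{eq:split}. The given module map and the map $L\to K$ combine to give an epimorphism $Q_p(H)\rtimes L\to M_b\rtimes K$. The last sentence follows from (C).

For (ii), let $M_b\rtimes K$ be a quotient of $F=F_n$. Then $Q_p(F)$ maps onto $M_b$. Write $F$ as a subdirect product of groups $F/N_j$, each a subgroup of $G$, or of one of the given factors. By Lemma~\ref{lem:exact}(ii), for normal subgroups $N_1,N_2$ of $F$ the composite
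\[
Q_p(N_1)\longrightarrow Q_p(N_1N_2/N_2)\longrightarrow Q_p(F/N_2)
\]
has kernel $Q_p(N_1\cap N_2)$. Thus $Q_p(N_1)\cap Q_p(N_2)=Q_p(N_1\cap N_2)$ inside $Q_p(F)$. It follows that $Q_p(F)$ embeds in $\bigoplus_jQ_p(F/N_j)$. So some $Q_p(F/N_j)[M]$ has exponent at least $p^b$, and (i) applies to $F/N_j$. The converse is clear.
\end{proof}

\begin{df}[height]\label{df:height}
Let $M$ be an irreducible coprime $H$-module, put $K=H/C_H(M)$, and assume that $M\rtimes K\in\V$. The \emph{height} $h(M)$ is the largest $b$ for which $M_b\rtimes K\in\V$; equivalently, for which $M_b\rtimes K$ is a section of~$G$.

A coprime module is \emph{full} if it is a direct sum of modules of the form $M_{h(M)}$. A group $H\in\V$ is \emph{full} if $Q_p(H)$ is a full $H$-module for every prime~$p$.
\end{df}

The height depends only on the group of automorphisms induced on $M$. Two consequences of the definition will be used repeatedly.

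\begin{itemize}
\item[(H1)] If $H\in\V$ and $M$ occurs in $Q_p(H)$, then $h(M)$ is defined and $Q_p(H)[M]$ has exponent dividing $p^{h(M)}$. This is Lemma~\ref{lem:sections}(i).
\item[(H2)] If $X$ occurs in the restriction of $M$ to a subgroup, then $h(X)\geq h(M)$. Indeed $M_b$ is homocyclic, so by (C) its restriction is a direct sum of modules $X_b$, one for each irreducible summand $X$ of the restriction of~$M$.
\end{itemize}

\begin{prop}[projective groups]\label{prop:proj}
A finite group $H\in\V$ is projective if and only if it is full.
\end{prop}

\begin{proof}
Let $H$ be projective, and let $\theta\colon Q_p(H)\to M_b$ be the projection onto an indecomposable summand. Put $h=h(M)$ and $K=H/C_H(M)$, so that $b\leq h$ by (H1). By Lemma~\ref{lem:sections}(i), $\theta$ is induced by a homomorphism $H\to M_b\rtimes K$. This lifts to $M_h\rtimes K$. Hence $\theta$ factors through the natural map $M_h\to M_b$, which therefore splits. Since $M_h$ is indecomposable, $b=h$.

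Conversely, let $H$ be full. Take an epimorphism $F_n\to H$, and let $E\leq F_n$ be minimal among the subgroups mapping onto $H$. The kernel $N$ of $E\to H$ lies in $\Phi(E)$, and so is nilpotent. It suffices to prove that $N=1$. If not, then after passing to a quotient of $E$ we may assume that $N$ is a minimal normal $p$-subgroup contained in $\Phi(E)$.

Regard $N$ as an irreducible $E$-module $M$. Lemma~\ref{lem:exact} gives an exact sequence
\[
0\to N\to Q_p(E)[M]\to Q_p(H)[M]\to0.
\]
The middle term has exponent dividing $p^{h(M)}$, and the last term is a sum of copies of $M_{h(M)}$. By (C) the sequence splits. So $Q_p(E)$ retracts onto $N$, and Lemma~\ref{lem:sections}(i) yields an epimorphism $E\to N\rtimes K$ which is the identity on $N$. The preimage of $K$ is a proper supplement to $N$ in $E$. This contradicts $N\leq\Phi(E)$.
\end{proof}

The passage from products of projectives to the next conclusion is due to Ghilardi and Sacchetti \cite{GS04}.

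\begin{coro}\label{cor:directed}
Finite direct products of finite projective groups in $\V$ are projective. Every unification problem in $\V$ is unitary or nullary.
\end{coro}

\begin{proof}
We have $Q_p(B_1\times B_2)=Q_p(B_1)\oplus Q_p(B_2)$, with each factor acting trivially on the other summand. So products of full groups are full. Any two unifiers $A\to B_1$ and $A\to B_2$ are therefore instances of a unifier $A\to B_1\times B_2$. Hence a maximal unifier, if there is one, is more general than every unifier.
\end{proof}

It remains to decide whether nullary problems occur. This depends on whether the inequality in (H2) can be strict for maximal subgroups of a certain kind.

\begin{df}[balanced groups]\label{df:balanced}
A maximal subgroup $K_0$ of a group $K$ is \emph{ordinary} if the quotient of $K$ by the core of $K_0$ has a non-trivial normal subgroup with non-trivial centraliser.

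The group $G$, with abelian Sylow subgroups, is \emph{balanced} if the following holds for every prime $p$. Whenever $M\rtimes K$ is a section of $G$, with $K$ a $p'$-group and $M$ a faithful irreducible $\Fp K$-module, and $K_0$ is an ordinary maximal subgroup of $K$, every irreducible $K_0$-module occurring in $M$ has height $h(M)$.
\end{df}

Every maximal subgroup of a soluble group is ordinary. Under an epimorphism, the preimage of an ordinary maximal subgroup is again one, and its image is either the whole group or an ordinary maximal subgroup.

\section{Unification type: unbalanced case}\label{sec:unbal}

The relevance of ordinary maximal subgroups is that a small subgroup of a large free group can always be mapped into one.

\begin{lem}\label{lem:trap}
Let $K_0$ be an ordinary maximal subgroup of $K\in\V$, and let $n\geq1$. If $m$ is sufficiently large, then every $n$-generated subgroup of $F_m$ is mapped into $K_0$ by some epimorphism $F_m\to K$.
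\end{lem}

\begin{proof}
By (G) we may assume that $K_0$ is core-free, so that $K$ is a primitive permutation group on the cosets of $K_0$. Let $N\neq1$ be a normal subgroup whose centraliser $C$ is non-trivial. Both $N$ and $C$ are transitive. As they commute, both are regular. So $K=N\rtimes K_0$, and we can identify the permuted set with $N$ in such a way that $N$ acts by left multiplications and the stabiliser $K_0$ of $1$ acts by conjugation. Then $C$ consists of all the right multiplications.

Put $d=d(K_0)$ and fix a generating $d$-tuple of $K_0$. Consider the homomorphisms $F_m\to K$ which send $z_1,\dots,z_d$ to this tuple and send the remaining generators into $N$. There are $|N|^{m-d}$ of them, and they all agree modulo $N$. If $|N|^{m-d}>|K|^n$, then two distinct ones, $\varphi_1$ and $\varphi_2$, agree on the given $n$-generated subgroup.

For $f\in F_m$ let $\varphi(f)$ be the permutation
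\[
v\longmapsto\varphi_1(f)\,v\,\varphi_2(f)^{-1}
\]
of $N$. It is composed of a conjugation by an element of $K_0$, a left multiplication and a right multiplication, so it belongs to $K$. Thus $\varphi\colon F_m\to K$ is a homomorphism, and $\varphi(f)\in K_0$ if and only if $\varphi_1(f)=\varphi_2(f)$. In particular $\varphi$ maps the given subgroup into $K_0$. The elements $\varphi(z_1),\dots,\varphi(z_d)$ generate $K_0$, and the image of $\varphi$ is larger than $K_0$ because $\varphi_1\neq\varphi_2$. So $\varphi$ is onto.
\end{proof}

\begin{prop}[unbalanced groups]\label{prop:unbal}
If $G$ has abelian Sylow subgroups and is not balanced, then $\V$ is nullary.
\end{prop}

\begin{proof}
Let $M$, $K$ and $K_0$ violate Definition~\ref{df:balanced}. Put $b=h(M)$, and let $X$ be an irreducible $K_0$-module occurring in $M$ with $h(X)>b$. Let $A$ be an elementary abelian group of order $|M|$. By Corollary~\ref{cor:directed} it suffices to show that $A$ has no most general unifier. Suppose that $\sigma\colon A\to F_n$ is one. Choose $m\geq d(M\rtimes K)$ large enough for Lemma~\ref{lem:trap}, and put $F=F_m$.

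\medskip
\noindent\textbf{Claim:} There is a unifier $\tau\colon A\to F$ such that every epimorphism $\varphi\colon F\to K$ lifts to a homomorphism $\psi\colon F\to M_b\rtimes K$ with $\psi\tau(A)=p^{b-1}M_b$.

Write $M^\varphi$ for $M$ regarded as an $F$-module through $\varphi$. By (G), $\varphi$ lifts to an epimorphism onto $M\rtimes K$, so $M^\varphi$ occurs in $Q_p(F)$. Fix a decomposition of $Q_p(F)$ into indecomposable summands. Since $F$ is full, one of them is isomorphic to $(M^\varphi)_b$. Select one such summand for each isomorphism class of modules $M^\varphi$.

There is a homomorphism $A\to Q_p(F)$ whose component in each selected summand maps $A$ onto the socle of that summand. By Lemma~\ref{lem:exact}(i), it lifts to a homomorphism $\tau$ from $A$ into a Sylow $p$-subgroup of $F$. Given $\varphi$, we obtain $\psi$ by applying Lemma~\ref{lem:sections}(i) to the projection onto the corresponding summand. This proves the claim.

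\medskip
By assumption $\tau=\lambda\sigma$ for some $\lambda\colon F_n\to F$. By Lemma~\ref{lem:trap} there is an epimorphism $\varphi\colon F\to K$ with $\varphi\lambda(F_n)\leq K_0$. Take $\psi$ as in the claim. Then $\psi\lambda$ maps $F_n$ into $M_b\rtimes K_0$. As a $K_0$-module, $M_b$ has $X_b$ as a direct summand. Projecting onto it gives a homomorphism
\[
\chi\colon F_n\to X_b\rtimes K_0\qquad\text{with}\qquad\chi\sigma(A)=p^{b-1}X_b\neq0.
\]

The group $X_{b+1}\rtimes K_0$ is a subdirect product of $K_0$ and $X_{b+1}\rtimes(K_0/C_{K_0}(X))$. It belongs to $\V$ because $h(X)>b$. So $\chi$ lifts to this group. But its elements of order $p$ all lie in $p^bX_{b+1}$, which is the kernel of the map onto $X_b\rtimes K_0$. As $A$ has exponent $p$, it follows that $\chi\sigma(A)$ is trivial. This is a contradiction.
\end{proof}

\section{Unification type: balanced case}\label{sec:bal}

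In this section $G$ is balanced and $F=F_m$, with $m$ arbitrary. We shall enlarge a given subgroup of $F$ to a projective subgroup whose order is bounded independently of~$m$. Step~1 finds a small subgroup of $F$ which detects heights. Step~2 supplies a normal series of bounded length, and Step~3 carries out the enlargement one factor of the series at a time.

The bound on the number of generators in Step~1 uses an argument of Dalla Volta and Lucchini \cite{DL98}.

\begin{prop}[\textbf{Step 1}]\label{prop:step1}
There is a subgroup $D$ of $F$ with $d(D)\leq|G|!$ such that every full $F$-module remains full on restriction to any subgroup containing $D$.
\end{prop}

\begin{proof}
Choose a chain $F=H_0>H_1>\dots>H_s=D$ in which each term is an ordinary maximal subgroup of its predecessor and $D$ has no ordinary maximal subgroup.

Let $M$ be an irreducible $F$-module of height $b$. We show by induction that every irreducible $H_i$-module $X$ occurring in $M$ has height $b$. Given such an $X$, put $K=H_i/C_{H_i}(X)$. Then $X\rtimes K$ is a section of $G$, and the image of $H_{i+1}$ in $K$ is either $K$ or an ordinary maximal subgroup. Since $G$ is balanced, the induction continues.

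Now let $D\leq H\leq F$. Applying (H2) to both inclusions shows that every irreducible $H$-module occurring in $M$ has height $b$. As $M_b$ is homocyclic, it is a full $H$-module.

It remains to bound $d=d(D)$. We may assume that $D\neq1$. Let $E$ be a quotient of $D$ of least order subject to $d(E)=d$. Then $\Phi(E)=1$, and $E$ has no ordinary maximal subgroup.

Suppose that $E$ has distinct minimal normal subgroups $N_1$ and $N_2$. Both $E/N_1$ and $E/N_2$ can be generated by $d-1$ elements. By (G), we can choose generating $(d-1)$-tuples for them with the same image in $E/N_1N_2$. These are then the images of a single $(d-1)$-tuple in $E$. That tuple lies in a maximal subgroup $T$, which contains neither $N_1$ nor $N_2$. Since $[N_1,N_2]=1$, the subgroup $T$ is ordinary. This is a contradiction.

So $E$ has a unique minimal normal subgroup $N$. As $\Phi(E)=1$, some maximal subgroup does not contain $N$, and is therefore core-free. It is not ordinary, so $C_E(N)=1$. Hence $E$ embeds in $\Aut N$. Since $|N|\leq|G|$, we obtain $d\leq|E|\leq|G|!$.
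\end{proof}

\begin{prop}[\textbf{Step 2}]\label{prop:step2}
There is a series $F=N_0\geq N_1\geq\dots\geq N_r=1$ of normal subgroups of $F$, with $r\leq2|G|$, in which each factor is either semisimple, or is abelian with Sylow subgroups that are full $F$-modules.
\end{prop}

\begin{proof}
Let $\rho(N)$ denote the intersection of the normal subgroups of $N$ with non-abelian simple quotient. It is the least normal subgroup of $N$ with semisimple quotient. Form the series by applying the operations $N\mapsto N'$ and $N\mapsto\rho(N)$ alternately. Both commute with epimorphisms, and their composite makes every non-trivial group smaller. In a subgroup of $G$ the corresponding series reaches $1$ within $2|G|$ steps. The same is therefore true in $F$, which is a subdirect product of such subgroups.

We show by induction that $Q_p(N_i)$ is a direct summand of the full $F$-module $Q_p(F)$. By Lemma~\ref{lem:exact}(ii), $Q_p(\rho(N_i))=Q_p(N_i)$. For the other operation, put $N=N_i$ and $Q=Q_p(N)$. Coprime action gives a decomposition of $F$-modules
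\[
Q=[Q,N]\oplus C_Q(N).
\]
By \eqref{eq:split}, the Sylow $p$-subgroup of $N/N'$ is $Q/[Q,N]$. So it is isomorphic to $C_Q(N)$, and $Q_p(N')=[Q,N]$. Both are summands of $Q_p(F)$, and hence are full.
\end{proof}

\begin{prop}[\textbf{Step 3}]\label{prop:step3}
There is a function $\beta$, depending only on $G$, such that every subgroup $A$ of $F$ is contained in a projective subgroup of order at most $\beta(|A|)$.
\end{prop}

\begin{proof}
In this proof `bounded' means bounded in terms of $|G|$ and $|A|$. A boundedly generated group in $\V$ has bounded order. So we may assume that $A$ contains the subgroup $D$ of Step~1. Take the series of Step~2. We prove by induction on $i$ that the image of $A$ in $F/N_i$ lies in a full subgroup $B_i$ of bounded order. The case $i=0$ is trivial, and the case $i=r$ gives the result by Proposition~\ref{prop:proj}.

Suppose that $B_i$ has been found. Work in $F/N_{i+1}$, and put $N=N_i/N_{i+1}$. Let $C$ be generated by the image of $A$ together with one preimage of each element of $B_i$. Then $C$ has bounded order and $CN/N=B_i$. We first find a $C$-invariant subgroup $U$ of bounded order, with $C\cap N\leq U\leq N$, such that $Q_p(U)$ is a full $C$-module for every~$p$.

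\medskip
\noindent\textit{Case 1: $N$ is abelian.}
By Steps~1 and~2, each Sylow subgroup of $N$ is a full $C$-module. Consider one of its components $Y$. This is a sum of copies of $X_h$, where $h=h(X)$. By (C), $Y$ is injective among the modules of exponent dividing $p^h$ for the $p'$-group induced by $C$. So $Y$ contains an injective hull of $C\cap Y$. This hull is a direct summand of $Y$, and hence is full. It has the same socle as $C\cap Y$, so its order is at most $|C\cap Y|^h$. Let $U$ be the sum of these hulls, over all primes and all components. Since $C\cap N$ is the direct sum of the subgroups $C\cap Y$, the subgroup $U$ has the required properties.

\medskip
\noindent\textit{Case 2: $N$ is semisimple.}
Write $N=Y_1\times\dots\times Y_t$, where each $Y_j$ is the product of the simple factors in one $C$-orbit. We have $|Y_j|\leq|G|^{|C|}$. So the $Y_j$ fall into boundedly many classes under $C$-equivariant isomorphism. In each class, identify all members with one of them by such isomorphisms, and form the diagonal subgroup. Let $U$ be the product of these diagonals. It is $C$-invariant, semisimple and of bounded order, and $Q_p(U)=0$.

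An element of $C\cap N$ acts on $Y_j$ as conjugation by its $j$th coordinate. The identifications are equivariant and $Z(Y_j)=1$, so they match up these coordinates. Thus $C\cap N\leq U$.

\medskip
In both cases put $B_{i+1}=CU$. Then $B_{i+1}\cap N=U$ and $B_{i+1}/U\cong B_i$. Lemma~\ref{lem:exact} gives an exact sequence
\[
0\to Q_p(U)\to Q_p(B_{i+1})\to Q_p(B_i)\to0,
\]
whose outer terms are full $B_{i+1}$-modules. By (H1) and (C), it splits on each component. Hence $B_{i+1}$ is full.
\end{proof}

\begin{prop}[most general unifiers]\label{prop:bal}
If $G$ has abelian Sylow subgroups and is balanced, then $\V$ is unitary.
\end{prop}

\begin{proof}
We may take the function $\beta$ of Step~3 to be increasing. Let $A$ be a unification problem. List, up to isomorphism, the finitely many homomorphisms $\sigma_j\colon A\to B_j$ in which $B_j$ is projective of order at most $\beta(|A|)$. By Corollary~\ref{cor:directed}, the induced map $\sigma\colon A\to\prod_jB_j$ is a unifier. By Step~3, applied to the image of $A$, every unifier $A\to F_m$ factors through some $\sigma_j$. It is therefore an instance of~$\sigma$.
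\end{proof}

\section{Unification types for finite groups: overview and applications}\label{sec:sumup}

We now drop our standing assumptions on $G$. Propositions~\ref{prop:nonab}, \ref{prop:unbal} and~\ref{prop:bal} together give the classification.

\begin{thm}\label{thm:main}
Let $G$ be a finite group. If $G$ has abelian Sylow subgroups and is balanced, then $\var(G)$ has unitary unification type. Otherwise it has nullary unification type.
\end{thm}

In particular, no finite group generates a variety of finitary or infinitary type. The criterion mentions only sections of $G$, so the type can be computed from the multiplication table. The following sufficient condition is often easier to check.

\begin{coro}[homocyclic Sylow subgroups]\label{cor:homo}
If all Sylow subgroups of $G$ are homocyclic, then $\var(G)$ is unitary.
\end{coro}

\begin{proof}
Let $p^a$ be the exponent of a Sylow $p$-subgroup of $G$. We show that all heights at $p$ are equal to $a$, so that $G$ is balanced.

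Let $H\leq G$ map onto $M\rtimes K$, with $M$ and $K$ as in Definition~\ref{df:balanced}, and let $R$ be a Sylow $p$-subgroup of $H$. The Frattini argument gives $H=O^{p'}(H)N_H(R)$. So $N_H(R)$ maps onto $K$, and $M$ is a quotient of the $N_H(R)$-module $R$.

Let $S\geq R$ be a Sylow $p$-subgroup of $G$. Since $S\leq C_G(R)$, a second Frattini argument gives
\[
N_G(R)=C_G(R)\bigl(N_G(R)\cap N_G(S)\bigr).
\]
Hence some subgroup $T$ with $S\leq T\leq N_G(R)\cap N_G(S)$ induces the same automorphisms of $R$ as $N_H(R)$ does. Now $M$ occurs in $Q_p(T)=S$, which is homocyclic of exponent $p^a$. By Lemma~\ref{lem:sections}(i), $M_a\rtimes K$ is a quotient of~$T$.
\end{proof}

For soluble groups this condition is also necessary, up to a change of generating group.

\begin{coro}[soluble groups]\label{cor:sol}
Let $G$ be a finite soluble group. Then $\var(G)$ is unitary if and only if it is generated by some finite group whose Sylow subgroups are homocyclic.
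\end{coro}

\begin{proof}
Sufficiency is Corollary~\ref{cor:homo}. Conversely, let $G$ have abelian Sylow subgroups and be balanced. All maximal subgroups of sections of $G$ are ordinary. Descending to the trivial subgroup, we see that every height at $p$ equals the height of the trivial module. So $Q_p(F_n)$ is homocyclic, by Proposition~\ref{prop:proj}. As $F_n$ is soluble, Lemma~\ref{lem:exact} shows that $Q_p(F_n)$ is isomorphic to a Sylow $p$-subgroup of $F_n$. Finally, $F_n$ generates $\var(G)$ once $n\geq d(G)$.
\end{proof}

The non-abelian simple groups with abelian Sylow subgroups are $\mathrm{PSL}_2(q)$, where $q>3$ and either $q$ is a power of $2$ or $q\equiv\pm3\pmod 8$, and the Janko group $J_1$ \cite{Wal69,Bro71}. Each of their Sylow subgroups is cyclic or elementary abelian. By Theorem~\ref{thm:main} and Corollary~\ref{cor:homo}, these are exactly the non-abelian finite simple groups which generate a unitary variety. This is the only place where we use a classification theorem for simple groups. Table~\ref{tab:ex} gives some further cases.

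\begin{table}[ht]
\centering
\begin{tabular}{lll}
$G$ & reason & type of $\var(G)$\\ \hline
$S_3$, $A_4$, $A_5$, any group of cube-free order & homocyclic Sylow subgroups & unitary\\
dihedral of order $2k$, with $k$ odd & cyclic Sylow subgroups & unitary\\
$S_4$, $\mathrm{SL}_2(3)$, $A_6$ & a non-abelian Sylow subgroup & nullary\\
$S_3\times C_9$ & no dihedral section of order $18$ & nullary\\
$A_4\times C_4$ & no section $C_4^2\rtimes C_3$ & nullary
\end{tabular}
\caption{Unification types of some varieties of groups}\label{tab:ex}
\end{table}

\begin{ex}
Let $D_k$ be the dihedral group of order $2\cdot3^k$. For $D_k\times C_{3^{k+1}}$, the non-trivial irreducible $\mathbb F_3C_2$-module has height $k$, while the trivial module has height $k+1$. So in the chain
\[
\var(D_1)\subset\var(D_1\times C_9)\subset\var(D_2)\subset\var(D_2\times C_{27})\subset\cdots
\]
the types are alternately unitary and nullary. In each nullary member, the problem constructed in Proposition~\ref{prop:unbal} is the single equation $x^3=1$.
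\end{ex}

\begin{ex}
An insoluble balanced group can have unequal heights at the same prime, so the restriction to ordinary subgroups in Definition~\ref{df:balanced} matters. Let $M$ be a non-trivial irreducible $\mathbb F_7A_5$-module. Let $G$ be the direct product of $M\rtimes A_5$ and the groups $M_2\rtimes H$, where $H$ runs over the proper subgroups of $A_5$. By Lemma~\ref{lem:sections}(ii), the $A_5$-module $M$ has height~$1$ and all the other heights at $7$ equal~$2$. The heights at $2$, $3$ and $5$ all equal~$1$. Since $A_5$ has no ordinary maximal subgroup, $G$ is balanced and $\var(G)$ is unitary.
\end{ex}

Our results leave open the corresponding question for arbitrary locally finite varieties of groups. The proof of Proposition~\ref{prop:nonab} applies to any such variety whose $p$-groups, for some prime $p$, have bounded class and are not all abelian. We do not know whether every locally finite variety containing $p$-groups of unbounded class is nullary.

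\end{document}
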